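\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\ve}{\varepsilon}
\newcommand{\nor}[1]{\lVert #1\rVert}

\begin{document}

\title[Central sequences by truncation]{Central sequences and inner amenability by truncation of arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10; 22D10; 20F65}
\keywords{quasi-cocycles, arrays, inner amenability, central sequences, spectral gap}

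\begin{abstract}
Chifan, Sinclair, and Udrea located the central sequences in crossed products by groups satisfying a weak negative curvature condition, and gave a related criterion for non-inner amenability. We derive both theorems from one elementary Hilbert space inequality, obtained by truncating the given array or quasi-cocycle. No deformation is used, and the algebra on which the group acts need not be amenable.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Murray and von Neumann \cite{MvN} distinguished $L(\mathbb F_2)$ from the hyperfinite $\mathrm{II}_1$ factor by showing that it has no non-trivial central sequences. Their argument compares the Fourier mass of an almost central element on several conjugates of one subset of the group. Effros \cite{Ef} isolated the group property that it rules out: a countable group $\G$ is \emph{inner amenable} if its conjugation representation on $\ell^2(\G\setminus\{e\})$ has almost invariant unit vectors. Choda \cite{Cho} carried the method over to crossed products.

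Chifan, Sinclair, and Udrea \cite{CSU} used Popa's deformation/rigidity theory to control central sequences under a very general cohomological hypothesis. It covers acylindrically hyperbolic groups, for which non-inner amenability in the i.c.c.\ case is due to Dahmani, Guirardel, and Osin \cite{DGO}, as well as groups with positive first $\ell^2$-Betti number. The purpose of this note is to prove their results by a direct estimate of the Murray--von Neumann kind.

\subsection*{Statement of results}
The hypothesis is the following; its terms are recalled in Section \ref{sec-background}.

\begin{notation}[\cite{CSU}]
Let $\G$ be a countable discrete group and $\GG$ a non-empty family of subgroups. Condition $\NC(\GG)$ holds if there are a non-amenable orthogonal representation $\pi:\G\to\mathcal O(\HH)$ and a map $q:\G\to\HH$ such that either
\begin{itemize}
\item $q$ is an unbounded quasi-cocycle and $\pi$ is mixing relative to $\GG$; or
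\item $q$ is a symmetric array which is proper relative to $\GG$.
\end{itemize}
\end{notation}

\begin{main}\label{thmA}
Suppose that $\G$ satisfies $\NC(\GG)$, and let $\omega$ be a free ultrafilter on $\mathbb N$. There is a finite subset $\FF\subseteq\GG$ such that, for every trace preserving action $\G\curvearrowright(A,\tau)$ on a finite von Neumann algebra, the crossed product $M=A\rtimes\G$ satisfies
\[
M'\cap M^\omega\ \subseteq\ (L\G)'\cap M^\omega\ \subseteq\ M\vee\bigvee_{\Sigma\in\FF}(A\rtimes\Sigma)^\omega .
\]
\end{main}

This contains the main theorem of \cite{CSU} (Theorem 3.1 there), in which $A$ is amenable and $\FF$ may depend on the central sequence. We also obtain its group-theoretic companion, Theorem 3.5 in \cite{CSU}.

\begin{main}\label{thmB}
If $\G$ satisfies $\NC(\GG)$ and is i.c.c.\ over every $\Sigma\in\GG$ (Definition \ref{def-icc}), then $\G$ is not inner amenable.
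\end{main}

The proof in \cite{CSU} exponentiates $q$ to a deformation of $M$ inside a Gaussian crossed product. It then uses the transversality and asymptotic bimodularity of this deformation \cite{CS}, together with the spectral gap of the Gaussian action \cite{PS}, to concentrate central sequences on a ball $B=\{\g:\nor{q(\g)}\le R\}$. From there the two alternatives in $\NC(\GG)$ are treated by different arguments. Related concentration statements are obtained through the Gaussian deformation in the recent work \cite{Chi} as well.

We replace all of this by projecting $q/R$ onto the unit ball of $\HH$. For large $R$ the resulting map is nearly equivariant for conjugation by a given finite set, uniformly on the whole group, so the spectral gap of $\pi$ applies to it directly. The outcome is inequality \eqref{eq-main}, which treats both alternatives at once. Beyond standard facts on Hilbert spaces and conditional expectations, we quote only the Powers--St{\o}rmer inequality.

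The plan of concentrating on $B$ and then intersecting $B$ with a conjugate is that of \cite{CSU}. In particular, Lemma \ref{lem-q}(b) is the simplest case of Proposition 2.1 and Corollary 2.2 there; we prove it directly. The use of spectral gap follows Popa \cite{Po}, and our operator $V$ is modelled on the isometries in Ozawa's theory of bi-exactness \cite[Chapter 15]{BO}.

The closest earlier treatment without Gaussians that we know is by Boutonnet, Ioana, and Peterson \cite[Section 3 and Proposition 4.11]{BIP}. They turn an array into an equivariant completely positive map over the part of the Stone--\v Cech boundary where $\nor q$ is infinite, which excludes inner amenability when $q$ is proper. Other special cases of Theorem \ref{thmB} follow from Tucker-Drob's theorem on cost \cite{TD} and from the proper proximality theorems of Ding \cite{Di} and of Osin, Toyosawa, and Yang \cite{OTY}. Those works reach stronger conclusions for the groups they treat, but to our knowledge they do not contain Theorem \ref{thmA}.

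\subsection*{Outline of the paper}
Section \ref{sec-background} fixes the definitions and recalls a standard form of spectral gap. Section \ref{sec-technical} proves the inequality. Section \ref{sec-main} deduces the two theorems and ends with a refinement that is not needed for them: $\FF$ can be taken to consist of a single subgroup.

\section{Background and Methods}\label{sec-background}

We regard all Hilbert spaces as real, and take their tensor products over $\mathbb R$.

\subsection{Arrays and quasi-cocycles}
A subset of $\G$ is \emph{small} (relative to $\GG$) if it is covered by finitely many sets $s\Sigma t$ with $s,t\in\G$ and $\Sigma\in\GG$. An orthogonal representation $\pi:\G\to\mathcal O(\HH)$ is \emph{mixing relative to $\GG$} if $\{\g:|\langle\pi_\g\xi,\eta\rangle|\ge\ve\}$ is small for all $\xi,\eta\in\HH$ and $\ve>0$.

\begin{definition}
A map $q:\G\to\HH$ is a \emph{quasi-cocycle} if
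\[
D:=\sup_{g,\g\in\G}\nor{q(g\g)-\pi_gq(\g)-q(g)}<\infty .
\]
It is an \emph{array} if
\[
a(g):=\sup_{\g\in\G}\nor{q(g\g)-\pi_gq(\g)}<\infty\quad\text{for every }g\in\G.
\]
It is \emph{symmetric} if $q(\g)=\pi_\g q(\g^{-1})$ for all $\g$, and \emph{proper relative to $\GG$} if every ball $B_R:=\{\g\in\G:\nor{q(\g)}\le R\}$ is small.
\end{definition}

A quasi-cocycle is an array, with $a(g)\le\nor{q(g)}+D$.

\subsection{Non-amenable representations}
As in \cite{CSU}, the representation $\pi$ is \emph{non-amenable} if $\pi\otimes\pi$ has no almost invariant unit vectors. The next lemma is well known, cf.\ \cite{Be,Po}.

\begin{lem}\label{lem-gap}
If $\pi$ is non-amenable, there are a finite set $K\subseteq\G$ and $L>0$ such that, for every orthogonal representation $(\rho,\KK)$ of $\G$ and every $\eta\in\HH\otimes\KK$,
\[
\nor\eta\le L\max_{k\in K}\nor{(\pi_k\otimes\rho_k)\eta-\eta}.
\]
\end{lem}

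\begin{proof}
Choose a finite set $K$ and $\delta>0$ such that every unit vector of $\HH\otimes\HH$ is moved at least $\delta$ by some $\pi_k\otimes\pi_k$ with $k\in K$. View a unit vector $\eta$ as a Hilbert--Schmidt operator $T:\KK\to\HH$, so that $(\pi_k\otimes\rho_k)\eta$ becomes $T_k=\pi_kT\rho_k^*$. Then $(TT^*)^{1/2}$ is a unit vector of $\HH\otimes\HH$, and $\pi_k\otimes\pi_k$ sends it to $(T_kT_k^*)^{1/2}$. The Powers--St{\o}rmer inequality \cite{PoSt} states that $\nor{X^{1/2}-Y^{1/2}}_2^2\le\nor{X-Y}_1$ for positive trace class operators $X,Y$. Hence
\[
\delta^2\le\max_{k\in K}\nor{T_kT_k^*-TT^*}_1\le2\max_{k\in K}\nor{T_k-T}_2,
\]
and we take $L=2/\delta^2$.
\end{proof}

\subsection{Conjugation representations}
Call an orthogonal representation $(\rho,\KK)$ \emph{graded} if it comes with an orthogonal decomposition $\KK=\bigoplus_{\g\in\G}\KK_\g$ such that $\rho_g\KK_\g=\KK_{g\g g^{-1}}$ for all $g,\g$. For $E\subseteq\G$ let $P_E$ be the projection onto $\bigoplus_{\g\in E}\KK_\g$, and write $P_\g=P_{\{\g\}}$. Then
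\begin{equation}\label{eq-cov}
\rho_gP_E=P_{gEg^{-1}}\,\rho_g .
\end{equation}
The example to keep in mind is $L^2(A\rtimes\G)=\bigoplus_\g L^2(A)u_\g$ with $\rho_g\xi=u_g\xi u_g^*$. For $A=\mathbb C$ this is the conjugation representation on $\ell^2(\G)$.

\section{Technical Results}\label{sec-technical}

From now on $\pi$ and $q$ witness condition $\NC(\GG)$. We use only two properties of $q$.

\begin{lem}\label{lem-q}
\begin{enumerate}
\item[(a)] For every $k\in\G$, the quantity
\[
c(k):=\sup_{\g\in\G}\nor{q(k\g k^{-1})-\pi_kq(\g)}
\]
is finite.
\item[(b)] For every $R>0$ there is $g\in\G$ such that $B_R\cap gB_Rg^{-1}$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\nor{q(k\g k^{-1})-\pi_kq(\g)}\le a(k)+\nor{q(\g k^{-1})-q(\g)}$. For a quasi-cocycle the last term is at most $\nor{q(k^{-1})}+D$. For a symmetric array, applying $\pi_{k\g^{-1}}$ shows that it equals $\nor{q(k\g^{-1})-\pi_kq(\g^{-1})}\le a(k)$.

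(b) If $q$ is proper relative to $\GG$, take $g=e$. In the quasi-cocycle case, take $g$ with $\nor{q(g)}>2R+2D$. If $\g\in B_R\cap gB_Rg^{-1}$, then $\g g=g\g'$ with $\g'\in B_R$. Expanding $q$ on both sides gives $\nor{\pi_\g q(g)-q(g)}\le2R+2D$, so
\[
\langle\pi_\g q(g),q(g)\rangle\ge\nor{q(g)}\bigl(\nor{q(g)}-2R-2D\bigr)>0 .
\]
This lower bound is independent of $\g$, so relative mixing confines $\g$ to a small set.
\end{proof}

We can now prove the inequality from which everything else follows.

\begin{thm}\label{thm-ineq}
If $\G$ satisfies $\NC(\GG)$, there are a small set $S\subseteq\G$, a finite set $K'\subseteq\G$, and $C>0$ such that, for every graded representation $(\rho,\KK)$ and every $\xi\in\KK$,
\begin{equation}\label{eq-main}
\nor\xi\le2\nor{P_S\xi}+C\max_{k\in K'}\nor{\rho_k\xi-\xi}.
\end{equation}
\end{thm}

\begin{proof}
Take $K$ and $L$ from Lemma \ref{lem-gap}. Fix $R>4L\max_{k\in K}c(k)$, put $B=B_R$, and choose $g$ such that $S:=B\cap gBg^{-1}$ is small. Let $K'=K\cup\{g\}$ and $d=\max_{k\in K'}\nor{\rho_k\xi-\xi}$. Define
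\[
v(\g)=\frac{q(\g)}{\max\{R,\nor{q(\g)}\}},\qquad
V\xi=\sum_{\g\in\G}v(\g)\otimes P_\g\xi\ \in\ \HH\otimes\KK .
\]
Since $\nor{v(\g)}\le1$, with equality outside $B$, the operator $V$ is a contraction and $\nor{P_{\G\setminus B}\xi}\le\nor{V\xi}$.

The vector $v(\g)$ is the nearest point to $q(\g)/R$ in the closed unit ball of $\HH$. The nearest point map is $1$-Lipschitz and commutes with $\pi$. Therefore
\[
\nor{\pi_kv(\g)-v(k\g k^{-1})}\le\frac{c(k)}R\le\frac1{4L}\qquad(k\in K,\ \g\in\G).
\]
By \eqref{eq-cov},
\[
(\pi_k\otimes\rho_k)V\xi-V\rho_k\xi=\sum_{\g\in\G}\bigl(\pi_kv(\g)-v(k\g k^{-1})\bigr)\otimes\rho_kP_\g\xi .
\]
The summands are orthogonal, so for $k\in K$ this vector has norm at most $\nor\xi/(4L)$. Also $\nor{V\rho_k\xi-V\xi}\le d$. Lemma \ref{lem-gap}, applied to $\eta=V\xi$, now gives
\begin{equation}\label{eq-ball}
\nor{P_{\G\setminus B}\xi}\le\nor{V\xi}\le\tfrac14\nor\xi+Ld .
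\end{equation}
Using \eqref{eq-cov} again,
\begin{equation}\label{eq-ball2}
\nor{P_{\G\setminus gBg^{-1}}\xi}=\nor{P_{\G\setminus B}\,\rho_g^{-1}\xi}\le\tfrac14\nor\xi+(L+1)d .
\end{equation}
The sets $S$, $\G\setminus B$, and $\G\setminus gBg^{-1}$ cover $\G$, so \eqref{eq-ball} and \eqref{eq-ball2} yield
\[
\nor\xi\le\nor{P_S\xi}+\tfrac12\nor\xi+(2L+1)d .
\]
This is \eqref{eq-main} with $C=4L+2$.
\end{proof}

\section{Central Sequences and Inner Amenability}\label{sec-main}

Fix $S$ as in Theorem \ref{thm-ineq}, cover it by finitely many sets $s\Sigma t$, and let $\FF\subseteq\GG$ be the finite set of subgroups which occur.

\subsection{Locating central sequences}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $N=M\vee\bigvee_{\Sigma\in\FF}(A\rtimes\Sigma)^\omega$. Given $x\in(L\G)'\cap M^\omega$, let $y=x-E_N(x)$, where $E_N$ is the trace preserving conditional expectation. Represent $y$ by a bounded sequence $(y_n)_n$ in $M$. Since $u_k\in N$, the element $y$ commutes with $u_k$, that is,
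\[
\lim_{n\to\omega}\nor{u_ky_nu_k^*-y_n}_2=0\qquad(k\in\G).
\]
For $s,t\in\G$ and $\Sigma\in\FF$, the sequence
\[
z_n:=P_{s\Sigma t}(y_n)=u_sE_{A\rtimes\Sigma}(u_s^*y_nu_t^*)u_t
\]
is bounded in operator norm and defines an element $z\in u_s(A\rtimes\Sigma)^\omega u_t\subseteq N$. As $y$ is orthogonal to $N$,
\[
\lim_{n\to\omega}\nor{P_{s\Sigma t}(y_n)}_2^2=\lim_{n\to\omega}\tau(z_n^*y_n)=\tau(z^*y)=0 .
\]
Finitely many of these sets cover $S$, so $\lim_{n\to\omega}\nor{P_S(y_n)}_2=0$. Applying \eqref{eq-main} to $y_n\in L^2(M)$ and passing to the limit gives $y=0$. Hence $x\in N$.
\end{proof}

\subsection{Non-inner amenability}

\begin{definition}[\cite{CSU}]\label{def-icc}
The group $\G$ is \emph{i.c.c.\ over} a subgroup $\Sigma$ if each finite set $F\subseteq\G$ admits $g\in\G$ with $g(F\Sigma F)g^{-1}\cap F\Sigma F\subseteq\{e\}$.
\end{definition}

A sequence $(\xi_n)_n$ of unit vectors in a graded representation determines a \emph{mean}, or finitely additive probability measure, on $\G$ by
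\begin{equation}\label{eq-mean}
m(E)=\lim_{n\to\omega}\nor{P_E\xi_n}^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $\xi_n\in\ell^2(\G\setminus\{e\})$ are unit vectors with $\nor{\rho_k\xi_n-\xi_n}\to0$ for all $k\in\G$. Their mean satisfies $m(\{e\})=0$, is conjugation invariant by \eqref{eq-cov}, and has $m(S)\ge1/4$ by \eqref{eq-main}.

Fix $\Sigma\in\FF$, and let $\alpha$ be the supremum of $m(F\Sigma F)$ over finite sets $F\subseteq\G$. Given $F$, take $g$ as in Definition \ref{def-icc} and put $F'=F\cup gF\cup Fg^{-1}$. Then
\[
2m(F\Sigma F)=m\bigl(F\Sigma F\cup g(F\Sigma F)g^{-1}\bigr)\le m(F'\Sigma F')\le\alpha .
\]
Thus $2\alpha\le\alpha$, and $\alpha=0$. As this holds for every $\Sigma\in\FF$, we get $m(S)=0$, a contradiction.
\end{proof}

\subsection{A further consequence}
Inequality \eqref{eq-main} also applies to tensor products, and this sharpens Theorem \ref{thmA}. We use the convolution of means, $(\mu*\nu)(E)=\int\nu(\g^{-1}E)\,d\mu(\g)$; see \cite[Section 5]{TD} for its earlier use in the study of inner amenability.

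\begin{prop}
In Theorem \ref{thmA}, the set $\FF$ can be chosen to have one element.
\end{prop}

\begin{proof}
Say that a mean \emph{avoids} $\Sigma$ if it vanishes on every set $s\Sigma t$. We claim that $\mu*\nu$ avoids $\Sigma$ whenever $\mu$ or $\nu$ does. This is clear if $\nu$ does. Suppose that $\mu$ does, and fix $s,t\in\G$ and $\ve>0$. The sets $h\Sigma t$, for $h\Sigma\in\G/\Sigma$, are pairwise disjoint, so only finitely many of them have $\nu$-measure greater than $\ve$. Moreover, $\g^{-1}s\Sigma=h\Sigma$ exactly when $\g\in s\Sigma h^{-1}$. Hence $\{\g:\nu(\g^{-1}s\Sigma t)>\ve\}$ is $\mu$-null, and $(\mu*\nu)(s\Sigma t)\le\ve$. This proves the claim.

Write $\FF=\{\Sigma_1,\dots,\Sigma_r\}$, and suppose that for each $i$ the conclusion of Theorem \ref{thmA} with $\{\Sigma_i\}$ in place of $\FF$ fails for some crossed product $M_i$. The computations in the proof of that theorem then apply to a non-zero $y$. After normalization they give unit vectors $\xi^i_n\in L^2(M_i)$, almost invariant along $\omega$, whose mean $m_i$ from \eqref{eq-mean} avoids $\Sigma_i$. By the claim, $m=m_1*(m_2*(\cdots*m_r))$ avoids every $\Sigma_i$. Thus $m(S)=0$.

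Now grade $L^2(M_1)\otimes\dots\otimes L^2(M_r)$ by giving degree $\g_1\cdots\g_r$ to a tensor product of vectors of degrees $\g_1,\dots,\g_r$. The unit vector $\xi=\xi^1_{n_1}\otimes\dots\otimes\xi^r_{n_r}$ satisfies
\[
\nor{\rho_k\xi-\xi}\le\sum_{i=1}^r\nor{\rho_k\xi^i_{n_i}-\xi^i_{n_i}},\qquad
\nor{P_S\xi}^2=\sum_{\g_1\cdots\g_r\in S}\ \prod_{i=1}^r\nor{P_{\g_i}\xi^i_{n_i}}^2 .
\]
Take limits along $\omega$ in the order $n_r,n_{r-1},\dots,n_1$. The limit in $n_i$ passes through the sum over $\g_1,\dots,\g_{i-1}$, whose weights are summable and independent of $n_i$. So $\nor{P_S\xi}^2$ tends to $m(S)$, while $\nor{\rho_k\xi-\xi}$ tends to $0$. By \eqref{eq-main}, $m(S)\ge1/4$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M. E. B. Bekka, \textit{Amenable unitary representations of locally compact groups}, Invent. Math. \textbf{100} (1990), 383--401.

\bibitem{BIP} R. Boutonnet, A. Ioana, and J. Peterson, \textit{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021), 445--482.

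\bibitem{BO} N. P. Brown and N. Ozawa, \textit{$\mathrm C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol. 88, AMS, Providence, RI, 2008.

\bibitem{Chi} I. Chifan, \textit{Structural results for von Neumann algebras arising from some classes of acylindrically hyperbolic groups}, preprint (2026). \nolinkurl{arXiv:2612.25591}

\bibitem{CS} I. Chifan and T. Sinclair, \textit{On the structural theory of $\mathrm{II}_1$ factors of negatively curved groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 1--33.

\bibitem{CSU} I. Chifan, T. Sinclair, and B. Udrea, \textit{Inner amenability for groups and central sequences in factors}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1106--1129. Numbering as in \nolinkurl{arXiv:1307.5002}.

\bibitem{Cho} M. Choda, \textit{Inner amenability and fullness}, Proc. Amer. Math. Soc. \textbf{86} (1982), 663--666.

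\bibitem{DGO} F. Dahmani, V. Guirardel, and D. Osin, \textit{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1156.

\bibitem{Di} C. Ding, \textit{First $\ell^2$-Betti numbers and proper proximality}. \nolinkurl{arXiv:2211.05951}

\bibitem{Ef} E. G. Effros, \textit{Property $\Gamma$ and inner amenability}, Proc. Amer. Math. Soc. \textbf{47} (1975), 483--486.

\bibitem{MvN} F. J. Murray and J. von Neumann, \textit{On rings of operators. IV}, Ann. of Math. \textbf{44} (1943), 716--808.

\bibitem{OTY} D. Osin, K. Toyosawa, and Z. Yang, \textit{A paradoxical route from hyperbolic geometry to proper proximality}, preprint (2026). \nolinkurl{arXiv:2609.21896}

\bibitem{PS} J. Peterson and T. Sinclair, \textit{On cocycle superrigidity for Gaussian actions}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 249--272.

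\bibitem{Po} S. Popa, \textit{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. \textbf{21} (2008), 981--1000.

\bibitem{PoSt} R. T. Powers and E. St{\o}rmer, \textit{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{TD} R. D. Tucker-Drob, \textit{Invariant means and the structure of inner amenable groups}, Duke Math. J. \textbf{169} (2020), 2571--2628.

\end{thebibliography}

\end{document}
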